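\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\comp}{comp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Hardness of Approximating 2-CSPs \\ by Counting Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a 2-ary constraint satisfaction problem (2-CSP), one labels the $k$ vertices of a graph so as to satisfy as many edge constraints as possible. An $O(k)$-approximation is trivial. Dinur and Manurangsi proved that, under the Exponential Time Hypothesis (ETH), polynomial time algorithms cannot achieve the ratio $k/2^{(\log k)^{1/2+\rho}}$ for any $\rho>0$.

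We give a short proof of their theorem, with the stronger ratio $k/(\log k)^{O(1)}$. Their agreement theorem is replaced by one observation: when a random induced subgraph is built vertex by vertex, the next vertex touches at most one existing component on average. The only outside results used are the quasi-linear size PCP theorem, which is also their starting point, and McDiarmid's inequality. The proof is a deterministic reduction from 3-SAT, and it keeps its content after the recently announced refutations of ETH.
\end{abstract}

\section{Introduction}

An instance $\Gamma$ of 2-CSP consists of a graph on $k$ vertices (the \emph{variables}), an alphabet $\Sigma$ of size $n$, and a set of allowed pairs of labels for each edge. Its value $\val(\Gamma)$ is the largest fraction of edges that can be satisfied by giving each vertex a label from $\Sigma$. The graph is always complete in this paper, and logarithms are to base two.

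In a satisfiable instance it is easy to satisfy all edges at one vertex, which is a $2/k$ fraction of the edges. Dinur and Manurangsi~\cite{DM18} showed that doing much better is hard. We give a new proof of their main theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Assume ETH and let $\rho>0$ be a constant. Then no polynomial time algorithm, given a 2-CSP instance $\Gamma$ on the complete graph with $k$ variables, can tell apart the following cases:
\begin{itemize}
\item (Completeness) $\val(\Gamma)=1$;
\item (Soundness) $\val(\Gamma)<2^{(\log k)^{1/2+\rho}}/k$.
\end{itemize}
Moreover, the soundness can be lowered to $(\log k)^{O(1)}/k$.
\end{theorem}

The simplest earlier reduction we know of that proves this hardness is the one in~\cite{DM18}. Its analysis constructs intersection dispersers, bounds the number of ``red-filled'' walks in a two-colored consistency graph by induction, extracts a dense subgraph, repeats the extraction in a second two-colored graph, and decodes by majority. None of these steps is needed here. The analysis below consists of three short lemmas: one counts components, one is a union bound, and one reads off an assignment.

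Like the original, the proof also covers algorithms that are fixed parameter tractable in $k$. Here it gives the optimal order of soundness, in place of the bound $2^{(\log k)^{1/2+\rho}}/k$ of~\cite{DM18}.

\begin{theorem}\label{thm:fpt}
Assume Gap-ETH, and let $D,g$ be functions with $D(k)\to\infty$. Then no algorithm with running time $g(k)\cdot(nk)^{O(1)}$ can tell $\val(\Gamma)=1$ from $\val(\Gamma)<D(k)/k$.
\end{theorem}

The corollaries for Directed Steiner Network in~\cite{DM18} use only the statements of these two theorems, so we do not revisit them. Among later results, Manurangsi~\cite{Man20} proved a $t$-wise agreement theorem, and Manurangsi, Rubinstein and Schramm~\cite{MRS21} ruled out $o(k)$-approximation for Densest $k$-Subgraph under an average-case hypothesis. The recent gap reductions for $k$-Clique~\cite{CLZ26,Lae26} exclude large cliques of consistent labels. This is not enough for Theorem~\ref{thm:main}, which must exclude every consistent subgraph of moderately large average degree.

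\paragraph{Agreement tests and connectivity.}
Several ingredients come from~\cite{DM18}: the form of the reduction, the use of the consistency graph (which they trace to Raz and Safra~\cite{RS97}), decoding from a neighborhood in a subgraph of large minimum degree, and derandomization by exhaustive search over a small object. We bypass their agreement theorem and do not reprove it.

What replaces it is Lemma~\ref{lem:main}, a statement about random induced subgraphs. Its proof adapts two known ideas. Charging against the number of components, while deferring the decision of whether the next element is sampled, is the idea behind the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}. Studying the earlier neighbors of a vertex in a random order is borrowed from Vill\'anyi's work on rigidity~\cite{Vil25}. It is also known that highly connected graphs stay connected under vertex sampling~\cite{CGK14,CHS26}. We need much less than that, and we do not use those theorems.

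\paragraph{Subexponential time reductions.}
ETH~\cite{IP01,IPZ01} asserts that, for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\delta m})$. Gap-ETH~\cite{Din16,MR16} asserts the same, for some $\delta,\eps,\Delta>0$, about telling satisfiable formulas from those of value below $1-\eps$ when every variable occurs in at most $\Delta$ clauses.

Refutations of ETH, and hence of Gap-ETH, were announced in October 2026~\cite{Ope26,Cla26}. The reported running time is $2^{O(t\log\log t/\sqrt{\log t})}$ on $t$ variables~\cite{MIT26}. If they are correct, Theorems~\ref{thm:main} and~\ref{thm:fpt} hold vacuously. We make no use of them. Instead we derive Theorem~\ref{thm:main} from the following unconditional statement.

\begin{theorem}\label{thm:uncond}
There is an integer $c\ge1$ with the following property. Let $D:\N\to\N$ be computable in time $\poly(k)$, with $D(k)\to\infty$ and $D(k)\le k$ for large $k$. Suppose that a polynomial time algorithm tells $\val(\Gamma)=1$ from $\val(\Gamma)<D(k)/k$ for all large $k$. Then 3-SAT with $m$ clauses can be decided in time
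\[
2^{O\left(m\log^c m\,/\,D(\lceil m^{1/4}\rceil)\right)}.
\]
\end{theorem}

For example, an algorithm for the gap $2^{(\log k)^{1/2+\rho}}/k$ would decide 3-SAT in time $2^{m/2^{\Omega(\sqrt{\log m})}}$, far faster than the announced algorithms. Taking $D(k)=\lceil k^{\delta}\rceil$ for rational $\delta\in(0,1)$ rules out $k^{1-\delta}$-approximation unless 3-SAT can be decided in time $2^{m^{1-\Omega(1)}}$. Such an algorithm would refute the Satisfiability Hypothesis of Stearns and Hunt, which remains open (see~\cite{MIT26}).

\paragraph{Organization of the Paper.}
Section~\ref{sec:overview} defines the reduction and explains the idea, and Section~\ref{sec:prelim} states the two outside results. The connectivity lemma is proved in Section~\ref{sec:lemma} and applied to the reduction in Section~\ref{sec:sound}. Section~\ref{sec:hardness} sets the parameters, and Section~\ref{sec:conclusion} closes with an open question.

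\section{Proof Overview}\label{sec:overview}

A 3-CNF formula $\Phi$ is a list of clauses, each with at most three literals, and $\val(\Phi)$ is the largest fraction of them that one assignment satisfies. We write $\var(C)$ and $\var(T)$ for the variables occurring in a clause $C$ and in a set of clauses $T$. A random subset of a finite set is \emph{$p$-random} if it contains each element independently with probability $p$. For a graph $H$ and a set $R$, we write $H[R]$ for the subgraph induced on $R\cap V(H)$, and
\[
\comp_H(N,R)=\text{the number of connected components of $H[R]$ that meet the set $N$}.
\]

\subsection*{The Construction}

\begin{definition}[The Reduction~\cite{DM18}]\label{def:red}
Let $\cT=(T_1,\dots,T_k)$ be sets of clauses of $\Phi$. The instance $\Gamma_{\Phi,\cT}$ has vertex set $[k]$ and alphabet $\{0,1\}^s$, where $s=\max_u|\var(T_u)|$. A label $\sigma_u$ of vertex $u$ is read as an assignment to $\var(T_u)$, with surplus bits ignored. The edge $\{u,v\}$ is satisfied if $\sigma_u$ satisfies every clause of $T_u$, $\sigma_v$ satisfies every clause of $T_v$, and the two labels agree on $\var(T_u)\cap\var(T_v)$.
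\end{definition}

If $\Phi$ has a satisfying assignment, its restrictions satisfy every edge, whatever $\cT$ is. For a clause $C$ and a variable $x$ of $\Phi$, the vertices that see them are
\[
R_C=\{u\in[k]: C\in T_u\},\qquad R_x=\{u\in[k]:x\in\var(T_u)\}.
\]

\subsection*{Soundness Analysis as a Connectivity Statement}

Let $H$ be a graph formed by satisfied edges. The value given to $x$ is constant on each component of $H[R_x]$. So if a set $N$ of vertices meets only one component of $H[R_x]$, then its members cannot disagree about $x$. We look for a set $N$ that has this property for most $x$ and that sees most clauses. Gluing its labels together then gives a good assignment to $\Phi$.

Each $T_u$ will be a random set containing about a $1/q$ fraction of the clauses, so that for a fixed $H$ the graph $H[R_x]$ is a random induced subgraph. When the minimum degree of $H$ is a large multiple of $q$, we will show that the earlier neighbors of a random vertex, in a random order, form a suitable set $N$. The property required of $N$ does not mention the labels. Hence a union bound over the fewer than $2^{k^2}$ graphs $H$ handles all labelings at once.

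\section{Preliminaries}\label{sec:prelim}

\begin{theorem}[Quasi-linear size PCP~\cite{BS08,Din07}]\label{thm:pcp}
There are $\eps\in(0,1)$, integers $\Delta,c\ge1$, and a deterministic polynomial time map from 3-CNF formulas $\Phi_0$ with $m$ clauses to 3-CNF formulas $\Phi$ with $O(m\log^c m)$ clauses, such that the following hold. Every variable of $\Phi$ occurs in at most $\Delta$ clauses. If $\Phi_0$ is satisfiable then $\val(\Phi)=1$, and otherwise $\val(\Phi)<1-\eps$.
\end{theorem}

\begin{theorem}[McDiarmid's inequality~\cite{McD89}]\label{thm:mcd}
Let $f$ be a real function of $M$ independent random variables, and suppose that changing any one of them changes $f$ by at most $b$. Then $\Pr[f\ge\E f+t]\le\exp(-2t^2/(Mb^2))$ for every $t>0$.
\end{theorem}

\section{The Main Connectivity Lemma}\label{sec:lemma}

\begin{lemma}\label{lem:main}
Let $H$ be a nonempty graph of minimum degree at least $d\ge1$. Choose a uniformly random ordering of $V(H)$ and, independently, a uniformly random vertex $v$. Let $N$ be the set of neighbors of $v$ that precede $v$. If $p\in(0,1]$ and $R$ is an independent $p$-random subset of $V(H)$, then
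\[
\Pr[\comp_H(N,R)\ge2]\;\le\;\Pr[N\cap R=\emptyset]\;\le\;\frac1{pd}.
\]
\end{lemma}

\begin{proof}
Given $v$, the size of $N$ is uniform on $\{0,1,\dots,\deg v\}$. This gives the second inequality:
\[
\Pr[N\cap R=\emptyset]=\E\,(1-p)^{|N|}\le\frac1{d+1}\sum_{i\ge0}(1-p)^i\le\frac1{pd}.
\]

For the first inequality, fix the ordering. For each vertex $w$, let $X_w$ be the number of components of $H[\{u\in R: u\text{ precedes }w\}]$ that contain a neighbor of $w$. Build $H[R]$ by inserting the vertices of $R$ in order. Inserting $w$ merges $w$ and $X_w$ existing components into one, so it changes the number of components by $1-X_w$. This number starts at zero and ends nonnegative, so
\[
\sum_{w\in V(H)}\mathbf 1[w\in R]\cdot(1-X_w)\;\ge\;0.
\]
The variable $X_w$ depends only on which vertices \emph{before} $w$ lie in $R$, so it is independent of the event $w\in R$. Taking expectations gives $p\sum_w(1-\E X_w)\ge0$. In other words, $\E X_v\le1$ for a uniformly random vertex $v$.

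Now let the ordering be random again, and put $X=\comp_H(N,R)$. All of $N$ precedes $v$, and inserting further vertices can only merge the components that meet $N$. Thus $X\le X_v$, and
\[
0\;\ge\;\E[X-1]\;\ge\;\Pr[X\ge2]-\Pr[X=0].
\]
Since $X=0$ exactly when $N\cap R=\emptyset$, this is the first inequality.
\end{proof}

\section{Soundness Analysis of the Reduction}\label{sec:sound}

This section proves the following theorem.

\begin{theorem}\label{thm:red}
Fix $\eps\in(0,1)$ and $\Delta\in\N$, and let $B=\lceil72\Delta^2/\eps^2\rceil$. There is a deterministic algorithm that takes integers $k\ge2$ and $q\ge1$ and a 3-CNF formula $\Phi$ with $m\ge Bk^2q$ clauses, in which every variable occurs in at most $\Delta$ clauses, and outputs a 2-CSP instance $\Gamma$ on the complete graph with $k$ variables such that
\begin{itemize}
\item (Completeness) if $\val(\Phi)=1$, then $\val(\Gamma)=1$;
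\item (Soundness) if $\val(\Phi)<1-\eps$, then $\val(\Gamma)<36q/(\eps k)$.
\end{itemize}
Its running time is $\poly(m)\cdot2^{O(m/q+k^3\log(2q))}$, with hidden constants depending only on $\eps$ and $\Delta$.
\end{theorem}

Throughout the section, let $M=Bk^2$ and $d=\lceil8q/\eps\rceil$.

\subsection{Choosing the Subsets of Clauses}

Divide the clauses as evenly as possible into $Mq$ cells $\mathcal C_{j,a}$, for $j\in[M]$ and $a\in[q]$. Since $m\ge Mq$, each cell has at most $2m/(Mq)$ clauses. A \emph{table} $A\in[q]^{k\times M}$ selects one cell for each vertex $u$ and each $j$, and so defines the sets
\[
T_u=\bigcup_{j\in[M]}\mathcal C_{j,A(u,j)},\qquad |T_u|\le 2m/q.
\]

\begin{definition}
Fix a table. Let $H$ be a graph with $V(H)\subseteq[k]$, and let $N\subseteq V(H)$. The pair $(H,N)$ \emph{secures} a clause $C$ if
\[
N\cap R_C\ne\emptyset\qquad\text{and}\qquad\comp_H(N,R_x)\le1\ \text{ for every }x\in\var(C).
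\]
The table is \emph{good} if, for every nonempty such $H$ of minimum degree at least $d$, some pair $(H,N)$ secures at least a $1-\eps$ fraction of the clauses.
\end{definition}

\begin{lemma}\label{lem:good}
A good table exists.
\end{lemma}

\begin{proof}
Choose $A$ uniformly at random, and fix a graph $H$ as in the definition. The rows of $A$ are independent and identically distributed. Hence each $R_C$ is a $(1/q)$-random subset of $[k]$, and each $R_x$ with $x\in\var(C)$ is $p_x$-random for some $p_x\ge1/q$.

Draw $N$ as in Lemma~\ref{lem:main}, independently of $A$. Apply that lemma to $R_C$ and to the at most three sets $R_x$ with $x\in\var(C)$. It shows that any given clause $C$ fails to be secured with probability at most $4q/d\le\eps/2$. By averaging, we can fix a set $N$, not depending on $A$, such that the fraction $f(A)$ of clauses not secured by $(H,N)$ has $\E f\le\eps/2$.

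Now view $f$ as a function of the $M$ independent columns of $A$. Changing column $j$ alters $R_C$ only for the at most $2m/M$ clauses in $\bigcup_a\mathcal C_{j,a}$, and it alters $R_x$ only for their variables. Therefore at most $3\Delta\cdot2m/M$ clauses change status, and $f$ changes by at most $6\Delta/M$. By Theorem~\ref{thm:mcd},
\[
\Pr[f(A)>\eps]\le\exp\left(-\frac{2(\eps/2)^2}{M(6\Delta/M)^2}\right)=\exp\left(-\frac{\eps^2M}{72\Delta^2}\right)\le e^{-k^2}.
\]
As $H$ has no isolated vertices, it is determined by its edges, so there are fewer than $2^{k^2}$ choices of $H$. By the union bound, $A$ is good with positive probability.
\end{proof}

\subsection{Decoding an Assignment}

\begin{lemma}\label{lem:decode}
Let $\cT$ be defined by a good table. If some labeling $\sigma$ satisfies at least $dk$ edges of $\Gamma_{\Phi,\cT}$, then $\val(\Phi)\ge1-\eps$.
\end{lemma}

\begin{proof}
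Start from the graph of satisfied edges and repeatedly delete a vertex of degree less than $d$. This removes fewer than $dk$ edges in total, so a nonempty graph $H$ of minimum degree at least $d$ remains. Take $N$ such that $(H,N)$ secures at least a $1-\eps$ fraction of the clauses. Define $\psi(x)=\sigma_u(x)$, where $u$ is the least element of $N\cap R_x$. If that set is empty, let $\psi(x)=0$.

Let $C$ be a secured clause, and pick $w\in N\cap R_C$. For $x\in\var(C)$, the set $N\cap R_x$ contains $w$ and lies in a single component of $H[R_x]$. Adjacent vertices of $H[R_x]$ give $x$ the same value, so $\psi(x)=\sigma_w(x)$. Finally, $w$ lies on a satisfied edge, so $\sigma_w$ satisfies $C$. Hence $\psi$ satisfies every secured clause.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:red}}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Find a good table by trying all $q^{kM}$ tables and, for each, all pairs $(H,N)$. The search succeeds by Lemma~\ref{lem:good} and takes time $q^{kM}\cdot2^{k^2+k}\cdot\poly(m)=2^{O(k^3\log(2q))}\poly(m)$. Output $\Gamma=\Gamma_{\Phi,\cT}$ for the resulting sets $\cT$. Its alphabet has size at most $2^{6m/q}$, so it can be written down in time $2^{O(m/q)}\poly(m)$.

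Completeness was noted after Definition~\ref{def:red}. If $\val(\Phi)<1-\eps$, then Lemma~\ref{lem:decode} and $d\le9q/\eps$ give
\[
\val(\Gamma)<\frac{dk}{\binom k2}\le\frac{4d}{k}\le\frac{36q}{\eps k}.\qedhere
\]
\end{proof}

\section{Proof of the Inapproximability Results}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $\eps,\Delta,c$ be as in Theorem~\ref{thm:pcp}. Given a formula $\Phi_0$ with $m$ clauses, where we may assume that $m$ is large, that theorem produces $\Phi$ with $m'=O(m\log^cm)$ clauses. By taking copies of $\Phi$ on disjoint variables if necessary, we may assume that $m'\ge m$. Put
\[
k=\lceil m^{1/4}\rceil,\qquad q=\lfloor\eps D(k)/36\rfloor.
\]
For large $m$ we have $1\le q\le k$ and $Bk^2q\le Bk^3\le m'$, so Theorem~\ref{thm:red} applies. It yields $\Gamma$ with $\val(\Gamma)=1$ if $\Phi_0$ is satisfiable, and $\val(\Gamma)<D(k)/k$ otherwise. Running the assumed algorithm on $\Gamma$ therefore decides $\Phi_0$. The total time is $\poly(m)\cdot2^{O(m'/q+k^3\log(2q))}$. Since $q=\Theta(D(k))$ and $D(k)\le k$, both terms in the exponent are $O(m\log^cm/D(k))$.
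\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D(k)=\lceil\log k\rceil^{c+1}$ in Theorem~\ref{thm:uncond}. A polynomial time algorithm for soundness $D(k)/k$ would decide 3-SAT in time $2^{O(m/\log m)}$, contradicting ETH. For every $\rho>0$ we have $D(k)\le2^{(\log k)^{1/2+\rho}}$ when $k$ is large, so an algorithm for soundness $2^{(\log k)^{1/2+\rho}}/k$ is ruled out as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let $\delta,\eps,\Delta$ be the constants in Gap-ETH, and suppose that such an algorithm exists. For constant $k$ and $q$, applying Theorem~\ref{thm:red} and then the algorithm takes time $\poly(m)\cdot2^{am/q}$, where $a$ does not depend on $k$ or $q$. Fix $q\ge2a/\delta$, and then fix $k\ge2$ with $D(k)\ge36q/\eps$. For large $m$, this tells $\val(\Phi)=1$ from $\val(\Phi)<1-\eps$ in time $O(2^{\delta m})$, a contradiction.
\end{proof}

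\section{Conclusion and Discussions}\label{sec:conclusion}

The hardness of approximating 2-CSPs within an almost linear factor reduces to a connectivity property of random induced subgraphs, and that property follows from counting components. The union bound and the exhaustive search both keep $k$ at most polynomial in $m$. For this reason the Satisfiability Hypothesis gives us the ratio $k^{1-\delta}$ for every fixed $\delta>0$, but not $k^{1-o(1)}$. Can good tables be constructed efficiently when $k$ is superpolynomial in $m$?

\end{document}
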